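\documentclass[reqno]{amsart}
\usepackage[letterpaper,margin=27mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\conv}{conv}

\title{Contact Points of the L\"owner Ellipsoid of a High-Dimensional Gaussian Sample}
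\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be the number of points, among $n$ independent Gaussian points in $\R^d$, that lie on the boundary of their minimum volume enclosing ellipsoid. John's theorem gives $d\le K\le d(d+3)/2$. We determine $K$ to leading order as $d\to\infty$, for every growth rate of $n$. All points are contact points up to the sharp threshold $n=d^{3/2}/\sqrt{6\log d}$. For $n$ of order $d^{3/2}$, an explicit fraction of them are. For $n\gg d^{3/2}$, $K$ is asymptotic to $\frac{d^2}{2}(1-\rho^{-1})$, where $\rho>1$ solves $\rho-1-\log\rho=\frac2d\log(n/d^{3/2})$. Thus John's upper bound is asymptotically attained only by superexponential samples. As a consequence, order $d^{3/2}$ samples are necessary and sufficient for the ellipsoid to cover a prescribed part of the Gaussian mass, whereas distribution-free bounds require order $d^2$. The main tool for large samples is an exact change of variables that moves the contact points along a family of confocal ellipsoids. It reduces the problem to a scalar self-consistent equation.
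\end{abstract}

\maketitle

{\footnotesize \textit{Keywords:} L\"owner ellipsoid, contact points, Gaussian polytope, D-optimal design, scenario optimization.}

{\footnotesize \textit{2020 Mathematics Subject Classification:} Primary 60D05; Secondary 52A22, 60B20, 62K05.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The L\"owner ellipsoid of a finite set in $\R^d$ is the ellipsoid of least volume that contains it. It is a basic object of convex geometry \cite{John}, and computing it is equivalent to finding a D-optimal experimental design \cite{KW,Todd}. The ellipsoid is determined by its \emph{contact points}, the points of the set on its boundary. They carry the optimal design and are the active constraints that an algorithm has to identify. For random data, their number also governs the probability that a new observation falls outside the ellipsoid.

In this paper the points $X_1,\dots,X_n$ are independent standard Gaussian vectors, and $K$ is the number of contact points. By John's theorem, almost surely
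\begin{equation}\label{eq:john}
d\le K\le\min\{n,\ d(d+3)/2\}.
\end{equation}
We ask where in this range $K$ lies when $d$ is large. To our knowledge, no earlier result determines even its order of magnitude when $n\gg d\gg1$.

\head{Main difficulty}
The ellipsoid solves a convex program with about $d^2/2$ unknowns and $n$ constraints, where $n$ may be arbitrarily large compared with $d$. The number of active constraints is a discontinuous function of the data and cannot be read off from an approximation of the optimal volume. When $n$ is exponential in $d$, the contact points use up a positive fraction of the unknowns, so their interaction contributes at leading order. Moreover, a single short axis has little effect on the volume, but it could carry most of the Gaussian mass outside the ellipsoid.

\head{Main contributions}
Theorem~\ref{thm:main} gives the asymptotics of $K$ for every growth rate of $n$. In particular,
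\begin{equation}\label{eq:middle}
K=(1+o(1))\,d^{3/2}\sqrt{\log(n/d^{3/2})}\qquad\text{if } d^{3/2}\ll n\le e^{o(d)}.
\end{equation}
For polynomial $n\gg d^{3/2}$, this is smaller than John's bound by a factor of at least $d^{1/2-o(1)}$. Theorem~\ref{thm:all} locates the sharp threshold below which every point is a contact point. Corollary~\ref{cor:cover} gives the sample size, including its constant, at which the ellipsoid covers a prescribed part of the distribution. All results hold both for a fixed and for a free center.

\head{Related works}
Gruber \cite{Gruber} showed that most convex bodies, in the sense of Baire category, have exactly $d(d+3)/2$ contact points. Rudelson \cite{Rudelson} showed that every convex body is close to one with $O(d\log d)$ contact points. In optimization, small subsets that nearly determine the ellipsoid are called core sets \cite{KY}, and the size of the active set has been studied numerically; see \cite{SF,Todd,BH}. Complexity estimates still rely on \eqref{eq:john}. For example, the Newton method of \cite{LYJGH} makes one query per contact point in each step, and this cost is bounded there by $O(d^2)$.

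The relation between $K$ and the mass outside the ellipsoid is well understood. In expectation it is an identity of Efron type \cite{Efron,GW}, which gives the distribution-free bounds of scenario optimization \cite{CC}. Campi and Garatti \cite{CG} proved, for general compression schemes, that the missed mass is close to $K/n$ with high probability. Our Proposition~\ref{prop:Kmu} is a special case of their result. Related formulas for Poisson processes are given in \cite{LM}. These results do not determine $K$ itself.

The faces of Gaussian polytopes have been studied in fixed and in growing dimension \cite{BV,BLR}. For smallest enclosing balls of spherically symmetric samples, see \cite{HK}. The ellipsoid fitting problem asks whether \emph{some} centered ellipsoid passes through $n$ Gaussian points. Its threshold $n=d^2/4$ was recently established in \cite{MW,CPTX,KS}. Theorem~\ref{thm:all} shows that the L\"owner ellipsoid stops being such a fit much earlier.

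\head{Strategy of proof}
We compute the mass outside the ellipsoid and then pass to $K$. For $n\le e^{\sqrt d}$, we construct nearly optimal dual weights that depend only on the norms $|X_i|$ and on one scalar threshold. Their analysis uses the leave-one-out argument familiar from robust scatter estimation \cite{CPS}. The small duality gap then determines the shape of the optimizer.

For $n\ge e^{\sqrt d}$, we use an integral formula of Blaschke--Petkantschin type (compare \cite[Chapter~7]{SW}) together with Ivory's classical correspondence between confocal ellipsoids \cite{Ivory}. This correspondence changes the Gaussian density by the same factor at all boundary points, and it maps contact configurations to contact configurations. The resulting likelihood ratio depends only on the ellipsoid and on $K$. Write the ellipsoid as $\{q\le1\}$, where $q$ has quadratic part $M$, and let $\gamma$ be the standard Gaussian measure. Since the likelihood ratio has mean at most one, we obtain a finite-difference version of the scalar equation
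\[
n\int(q-1)_+\dd\gamma\approx d\,\Tr M.
\]
It remains to compute the mean of $q-1$ outside the ellipsoid. Here a log-concavity argument shows that short axes have no effect.

\head{Organization}
Section~\ref{sec:results} contains the results, and Section~\ref{sec:confocal} the change of variables. Sections~\ref{sec:moderate} and~\ref{sec:large} treat moderate and large samples. Section~\ref{sec:proofs} completes the proofs. Elementary tail estimates are collected in Appendix~\ref{app:tails}.

\head{Notation and conventions}
All limits are taken as $d\to\infty$ with $n=n(d)$. An event holds \emph{with high probability} if its complement has probability $O(d^{-B})$ for every fixed $B$. All $o(1)$ terms are bounded by deterministic null sequences. We write $C$ and $c_0$ for large and small positive constants, and $L$ for a power of $\log d$. Their values may change from line to line. The notation $a\asymp b$ means $c_0b\le a\le Cb$, and $a\sim b$ means $a/b\to1$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. The density of $\gamma$ is $\varphi$, and $\mathrm d\theta$ is the uniform probability measure on the unit sphere. For a $\chi^2_d$ variable $s$ we put
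\[
Q(t):=\PP(s>t),\qquad H(t):=-Q'(t)/Q(t),\qquad h(t):=\EE(s-t\mid s>t).
\]
Finally, $\mathcal I(r):=(r-1-\log r)/2$.

\section{Main results}\label{sec:results}

\subsection{Model}
Let $n\ge d+2$, and let $X_1,\dots,X_n$ be independent with law $\gamma$. An ellipsoid is a set
\[
E=\{x:q(x)\le1\},\qquad q(x)=(x-c)^\top M(x-c),\qquad M\succ0.
\]
We treat two problems at once, indexed by $\iota\in\{0,1\}$. For $\iota=0$ we allow only $c=0$, and for $\iota=1$ the center is free. Let $\cE$ be the admissible ellipsoid of least volume containing $X_1,\dots,X_n$. It is the L\"owner ellipsoid of $\conv\{\pm X_i\}$ if $\iota=0$, and of $\conv\{X_i\}$ if $\iota=1$. We set
\[
K:=\#\{i:X_i\in\partial\cE\},\qquad p(E):=1-\gamma(E),\qquad \mu(E):=n\,p(E).
\]
By linear invariance, the results hold for any nondegenerate covariance matrix. For $\iota=1$ the mean may be arbitrary as well.

\subsection{The number of contact points}
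Let $\xi$ denote a standard normal variable.

\begin{theorem}\label{thm:main}
Suppose that $n/d^{3/2}\to\alpha\in[0,\infty]$, and define $K_*$ as follows.
\begin{enumerate}[label=(\roman*)]
\item If $\alpha=0$, let $K_*:=n$.
\item If $0<\alpha<\infty$, let $K_*:=n\,\PP(\xi>a)$, where $a\in\R$ solves $\sqrt2\,\alpha\,\EE(\xi-a)_+=1$.
\item If $\alpha=\infty$, let
\[
K_*:=\frac{d^2}2\Big(1-\frac1\rho\Big),\qquad\text{where $\rho>1$ solves}\quad \rho-1-\log\rho=\frac2d\log\frac n{d^{3/2}}.
\]
\end{enumerate}
Then, with high probability, $K=(1+o(1))K_*$ and $p(\cE)=(1+o(1))K_*/n$. In particular, $\EE K\sim K_*$.
\end{theorem}

\begin{remark}
There is no upper restriction on $n$. Expanding (iii) near $\rho=1$ gives \eqref{eq:middle}. We have $K_*\sim d^2/2$ if and only if $\log n/d\to\infty$. The theorem concerns the leading order only, and we do not determine the fluctuations of $K$.
\end{remark}

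\begin{theorem}\label{thm:all}
Fix $\eps>0$, and put $n_d:=d^{3/2}/\sqrt{6\log d}$. Then $\PP(K=n)\to1$ if $n\le(1-\eps)n_d$, and $\PP(K=n)\to0$ if $n\ge(1+\eps)n_d$.
\end{theorem}

\subsection{Coverage}
The distribution-free estimate $\EE\,p(\cE)\le d(d+3)/(2n+2)$ \cite{GW,CC} gives no information until $n$ is of order $d^2$. For Gaussian data, Theorem~\ref{thm:main} gives the exact answer, because the solution $a$ in (ii) increases with $\alpha$.

\begin{corollary}\label{cor:cover}
Fix $\eps,\delta\in(0,1)$. Let $\PP(\xi>a)=\eps$ and $\alpha_\eps:=(\sqrt2\,\EE(\xi-a)_+)^{-1}$. With high probability, $p(\cE)<\eps$ if $n\ge(1+\delta)\alpha_\eps d^{3/2}$, and $p(\cE)>\eps$ if $n\le(1-\delta)\alpha_\eps d^{3/2}$.
\end{corollary}

\section{Confocal deformation of the contact points}\label{sec:confocal}

This section applies to all $n\ge d+2$. We state the likelihood ratio bound in Proposition~\ref{prop:confocal}, deduce that $K$ is close to $\mu(\cE)$, and then prove the bound. Let $D:=d(d+1)/2+\iota d$, and let $\cE^{(i)}$ be the optimal ellipsoid of the sample without $X_i$.

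\begin{lemma}\label{lem:basic}
The ellipsoid $\cE$ is also the optimal ellipsoid of its contact points alone. Almost surely, $d\le K\le D$, and $X_i$ is a contact point if and only if $X_i\notin\cE^{(i)}$.
\end{lemma}

\begin{proof}
By John's theorem \cite{John,Todd}, $\cE$ is the optimal ellipsoid of at most $D$ of its contact points, and these span $\R^d$. Almost surely, no sample point lies on the boundary of the optimal ellipsoid of a subset of the other points. Hence $K\le D$. If $X_i\in\cE^{(i)}$, then $\cE=\cE^{(i)}$, and $X_i$ is almost surely an interior point. If $X_i$ is not a contact point, then again $\cE=\cE^{(i)}$, so $X_i\in\cE^{(i)}$.
\end{proof}

For $\eta\in\R$ and an ellipsoid with $I+\eta M\succ0$, define
\begin{equation}\label{eq:Jlambda}
J:=\det(I+\eta M)^{1/2},\qquad \beta:=-\eta\,c^\top M(I+\eta M)^{-1}c,\qquad \lambda:=Je^{-(\eta+\beta)/2},
\end{equation}
and
\begin{equation}\label{eq:peta}
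p_\eta:=\lambda\int_{\{q>1\}}e^{-\eta(q-1)/2}\dd\gamma.
\end{equation}

\begin{proposition}\label{prop:confocal}
Let $\eta\in\R$, and let $k\le n$ and $N\ge k$ be integers. Evaluate \eqref{eq:Jlambda}, \eqref{eq:peta} and $p$ at $\cE$, and put
\[
\cR:=\frac{\binom Nk}{\binom nk}\,\lambda^k\,J^{-(d+1+2\iota)}\,\frac{(1-p_\eta)^{N-k}}{(1-p)^{n-k}}.
\]
Then $\cR\ge0$ and $\EE[\cR;\ K=k,\ I+\eta M\succ0]\le1$.
\end{proposition}

The case $\eta=0$ gives a short proof of the following special case of \cite{CG}.

\begin{proposition}\label{prop:Kmu}
With high probability, $|\mu(\cE)-K|\le4d^{-1/4}K$.
\end{proposition}

\begin{proof}
Put $\eps:=d^{-1/4}$ and $j:=\lceil\eps n\rceil$, and fix $k\in[d,\min\{D,n\}]$. We use that $(1-u)/(1-v)\ge e^{v-u}$ for $0\le u\le v<1$.

The event $p\ge(1+4\eps)k/n$ is empty unless $n\ge(1+4\eps)k$. In that case $N:=n-j\ge k$ and $k/(n-j+1)\le(1+2\eps)k/n$. On this event, with $\eta=0$,
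\[
\cR\ge\Big(\frac{1-k/(n-j+1)}{1-p}\Big)^j\ge e^{2\eps^2k}.
\]
On the event $p\le(1-4\eps)k/n$ we take $N:=n+j$. Since $k/(n+j)\ge(1-2\eps)k/n$,
\[
\cR\ge\Big(\frac{1-p}{1-k/(n+j)}\Big)^j\ge e^{2\eps^2k}.
\]
By Markov's inequality, each event meets $\{K=k\}$ with probability at most $e^{-2\sqrt d}$. Summing over $k$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:confocal}]
\emph{An integral formula.} Let $\Omega$ be the set of $k$-tuples $x$ that have a nondegenerate optimal ellipsoid $E_x$ with all $x_i\in\partial E_x$. By Lemma~\ref{lem:basic}, the contact set of a sample of size $N$ is $\{1,\dots,k\}$ exactly when $x=(X_1,\dots,X_k)\in\Omega$ and the other points are interior to $E_x$. Hence, for $F\ge0$,
\begin{equation}\label{eq:law}
\EE_N[F(\cE);K=k]=\binom Nk\int_\Omega F(E_x)\,(1-p(E_x))^{N-k}\prod_{i=1}^k\varphi(x_i)\dd x,
\end{equation}
where $\EE_N$ refers to a sample of size $N$.

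Write $A:=M^{-1}$. By equivariance of the optimal ellipsoid, every $x\in\Omega$ has a unique representation $x_i=c+A^{1/2}u_i$, where $u\in\Omega$ and $E_u$ is the unit ball. We claim that, for some measure $\nu$,
\begin{equation}\label{eq:factor}
\mathrm dx=\det(A)^{(k-\iota-d-1)/2}\dd A\,(\mathrm dc)^{\iota}\,\nu(\mathrm du).
\end{equation}
If $\iota=1$, use the coordinates $x_1$ and $x_i-x_1$, $i\ge2$. Since $c-x_1$ depends only on the differences, we may replace $x_1$ by $c$ without changing the measure. In both cases, therefore, $\mathrm dx=(\mathrm dc)^\iota\,m(\mathrm dy)$, where $y=(x_i-c)_i$ and $g\in GL(d)$ multiplies $m$ by $|\det g|^{k-\iota}$. Since $A(gy)=gA(y)g^\top$, the measure $\widetilde m:=\det(A)^{-(k-\iota)/2}m$ is invariant.

Let $\mathrm dg$ be Haar measure on the unimodular group $GL(d)$. In polar coordinates $g=A^{1/2}O$ it equals $\det(A)^{-(d+1)/2}\dd A\dd O$. Choose $w\ge0$ with $\int w(gg^\top)\dd g=1$. Then $\int w(A(g^{-1}y))\dd g=1$ for every $y$. For $f\ge0$, invariance gives
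\[
\int f\dd\widetilde m=\int w(A(y))\int f(gy)\dd g\ \widetilde m(\mathrm dy)
=\int w(A(y))\int f\big(gA(y)^{-1/2}y\big)\dd g\ \widetilde m(\mathrm dy).
\]
This is \eqref{eq:factor}, with $\nu$ the image of $w(A(y))\,\widetilde m(\mathrm dy)\dd O$ under $(y,O)\mapsto OA(y)^{-1/2}y$.

\emph{The deformation.} On the part of $\Omega$ where $I+\eta M\succ0$, keep $u$ fixed and set
\[
A':=A+\eta I,\qquad c':=(I+\eta M)^{-1/2}c,\qquad x_i':=c'+A'^{1/2}u_i.
\]
This map is injective into $\Omega$. We have $\mathrm dA'=\mathrm dA$ and $\mathrm dc'=J^{-1}\mathrm dc$, so \eqref{eq:factor} gives $\mathrm dx'=J^{k-d-1-2\iota}\dd x$. Since $A'^{1/2}c'=A^{1/2}c$ and $|c'|^2-|c|^2=\beta$, for every $v\in\R^d$ we have
\begin{equation}\label{eq:ivory}
|c'+A'^{1/2}v|^2=|c+A^{1/2}v|^2+\beta+\eta|v|^2.
\end{equation}
Taking $v=u_i$ gives $\varphi(x_i')=e^{-(\eta+\beta)/2}\varphi(x_i)$. Integrating the Gaussian density over $|v|>1$ by means of \eqref{eq:ivory} gives $p(E_{x'})=p_\eta$. We substitute $x'$ for the integration variable in \eqref{eq:law} with $F=1$, and obtain
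\[
1\ge\binom Nk\int_{\Omega\cap\{I+\eta M\succ0\}}\lambda^kJ^{-(d+1+2\iota)}(1-p_\eta)^{N-k}\prod_i\varphi(x_i)\dd x.
\]
By \eqref{eq:law} for sample size $n$, the right-hand side is the expectation in the statement.
\end{proof}

\section{Samples of moderate size}\label{sec:moderate}

In this section $n\le e^{\sqrt d}$. We write $X_i=\sqrt{s_i}\,\theta_i$, where the $s_i$ are $\chi^2_d$ variables, the $\theta_i$ are uniform on the sphere, and all are independent. Subsection~\ref{sub:small} deals with the smallest samples. Subsection~\ref{sub:shape} describes the shape of $\cE$ in the remaining range, and Subsection~\ref{sub:cert} proves this description.

\subsection{Small samples}\label{sub:small}

\begin{proposition}\label{prop:small}
If $n\le d^{3/2}/\log d$, then $K=n$ with high probability.
\end{proposition}

\begin{proof}
Fix $i$. Put $n':=n-1$, $S:=\sum_{j\ne i}X_jX_j^\top$ and $\ell:=\max_{j\ne i}X_j^\top S^{-1}X_j$. The ellipsoid $\{x^\top S^{-1}x\le\ell\}$ contains all $X_j$ with $j\neq i$. Thus the volume of $\cE^{(i)}$ is at most that of a ball with squared radius $\ell\det(S)^{1/d}$.

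Each $X_j^\top S^{-1}X_j$ has the law of $\chi_d^2/(\chi_d^2+\chi^2_{n'-d})$ with independent summands. Hence $\ell\le(d/n')(1+d^{-1/2}\log^{3/4}d)$ with high probability. Also,
\[
\EE\det S=n'(n'-1)\cdots(n'-d+1)\le n'^d\,e^{-d(d-1)/(2n')},
\]
and $\det S\le e^{\log^2d}\,\EE\det S$ with high probability. Since $d/n'\ge d^{-1/2}\log d$, the squared radius is at most $d-\frac14\sqrt d\log d$. Among sets of a given volume, the centered ball has the largest Gaussian measure. So $\gamma(\cE^{(i)})\le e^{-c_0\log^2d}$ with high probability. Lemma~\ref{lem:basic} and a union bound finish the proof.
\end{proof}

\subsection{The shape of the ellipsoid}\label{sub:shape}

For the rest of this section, $d^{3/2}/\log d\le n\le e^{\sqrt d}$. Define $\tau$, $k_*$ and $h$ by
\begin{equation}\label{eq:tau}
n\,\EE(1-\tau/s_1)_+=d,\qquad k_*:=nQ(\tau),\qquad h:=h(\tau).
\end{equation}
The expectation in \eqref{eq:tau} is decreasing in $\tau$. It exceeds $d/n$ at $d-\sqrt d\log^2d$, and it is at most $1/n$ at $d+3d^{3/4}$. So $\tau$ lies between these two values. Lemma~\ref{lem:chi} and \eqref{eq:tau} then give
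\begin{equation}\label{eq:scales}
\tau\sim d,\qquad c_0d^{1/4}\le h\le L\sqrt d,\qquad k_*h\sim d^2.
\end{equation}

\begin{definition}
An ellipsoid is \emph{$(t,\zeta)$-round} if $t=d/\Tr M$ and each of $\|tM-I\|_F$, $d|Mc|$ and $d\,c^\top Mc$ is at most $\zeta$.
\end{definition}

\begin{proposition}\label{prop:round}
With high probability, $\cE$ is $(t,L\sqrt h)$-round with $|t-\tau|\le Lh^{3/4}$. The same holds for $\cE^{(1)}$.
\end{proposition}

For a round ellipsoid, membership is essentially decided by the norm.

\begin{lemma}\label{lem:round}
Let $E$ be $(t,\zeta)$-round with $|t-\tau|\le h$ and $\omega:=\zeta\log^2d\le h$. Then
\[
n\gamma\{|x|^2\le t-\omega,\ q\ge1\}+n\gamma\{|x|^2\ge t+\omega,\ q\le1\}\le e^{-c_0\log^2d}.
\]
\end{lemma}

\begin{proof}
We may discard $|x|^2>2d$, because $nQ(2d)\le e^{-c_0d}$. For fixed $s\le2d$,
\[
tq(\sqrt s\,\theta)-s=s\,\theta^\top(tM-I)\theta-2t\sqrt s\,\theta^\top Mc+t\,c^\top Mc.
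\]
By Lemma~\ref{lem:sphere}, this exceeds $z$ in absolute value with probability at most $Ce^{-c_0z/\zeta}$. By Lemma~\ref{lem:chi}(i), the set where $j\omega\le||x|^2-t|\le(j+1)\omega$ has $n\gamma$-measure at most $nQ(t-(j+1)\omega)\le k_*e^{j+2}$. The sum to be estimated is therefore at most $e^{-c_0d}+Ck_*\sum_{j\ge1}e^{j-c_0j\log^2d}$. Since $k_*\le d^2$, the claim follows.
\end{proof}

\begin{corollary}\label{cor:moderate}
With high probability, $\mu(\cE)=(1+o(1))k_*$. If $n\le d^2$, then with high probability every $X_i$ with $s_i\ge\tau+Lh^{3/4}$ is a contact point, and no $X_i$ with $s_i\le\tau-Lh^{3/4}$ is one.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:round} and Lemma~\ref{lem:round},
\[
nQ(\tau+Lh^{3/4})-1\le\mu(\cE)\le nQ(\tau-Lh^{3/4})+1.
\]
Both bounds equal $k_*(1+O(Lh^{-1/4}))$ by Lemma~\ref{lem:chi}(i). For the second statement, apply Lemma~\ref{lem:round} to $\cE^{(i)}$, which is independent of $X_i$. Then use Lemma~\ref{lem:basic} and a union bound over $i$.
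\end{proof}

\subsection{A dual certificate}\label{sub:cert}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
All estimates below hold with high probability. Put $\delta:=L\sqrt h/d$, and define
\[
v_i:=(s_i-\tau)_+,\qquad a_i:=\frac{v_i}{v_i+\tau},\qquad a:=\sum_ia_i,\qquad B:=\sum_ia_iX_iX_i^\top=\sum_iv_i\theta_i\theta_i^\top.
\]
Let $T:=\{i:v_i>0\}$. By Lemma~\ref{lem:chi}(i), \eqref{eq:tau}, \eqref{eq:scales} and Bernstein's inequality,
\begin{equation}\label{eq:weights}
|T|\le2k_*,\qquad \max_iv_i\le Lh,\qquad |a-d|\le L\sqrt h.
\end{equation}
Deleting one sample point changes $\EE a$ by $d/n\le1$. So \eqref{eq:weights}, and with it the whole proof, also applies to $\cE^{(1)}$.

\emph{The matrix $B$.} Condition on radii that satisfy \eqref{eq:weights}. Then $\EE B=\bar vI$ with $\bar v=d^{-1}\sum_ia_is_i\sim d$. The centered summands of $B$ have norm at most $Lh$, and their total variance is at most $d^{-1}\sum_iv_i^2\le Ldh$. The matrix Bernstein inequality \cite[Theorem~1.4]{Tropp} gives $\|B-\bar vI\|\le L\sqrt{dh}$. Hence
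\begin{equation}\label{eq:B}
B^{-1}=m(I+\Delta),\qquad \Tr\Delta=0,\qquad m\sim1/d,\qquad \|\Delta\|\le L\sqrt{h/d},\qquad \|\Delta\|_F\le L\sqrt h.
\end{equation}
For $i\in T$, the matrix $B_i:=B-v_i\theta_i\theta_i^\top$ satisfies the same bounds and is independent of $\theta_i$. Moreover, $0\le\Tr B_i^{-1}-\Tr B^{-1}\le\|B_i^{-1}\|$. Lemma~\ref{lem:sphere} therefore gives
\[
u_i:=\theta_i^\top B_i^{-1}\theta_i=m(1+O(\delta)),\qquad i\in T.
\]
By the Sherman--Morrison formula, $\theta_i^\top B^{-1}\theta_i=1/(v_i+u_i^{-1})$. Thus
\[
\sum_{i\in T}\frac{v_i}{v_i+u_i^{-1}}=\Tr(BB^{-1})=d,\qquad\text{while}\qquad \sum_{i\in T}\frac{v_i}{v_i+\tau}=a=d(1+O(\delta)).
\]
Since $v_i\le\tau$, comparing the two sums yields $m\tau=1+O(\delta)$. Consequently,
\begin{equation}\label{eq:lev}
X_i^\top B^{-1}X_i=\frac{v_i+\tau}{v_i+u_i^{-1}}=1+O(\delta),\qquad i\in T.
\end{equation}

\emph{A feasible ellipsoid.} Let $t':=\tau+L'\sqrt h$, where $L'$ is a sufficiently large power of $\log d$. Let $E'$ be the centered ellipsoid with matrix $M':=(I+\Delta)/t'$. By \eqref{eq:lev}, it contains $X_i$ for all $i\in T$.

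If $s_i\le\tau$, then $E'$ coincides with the ellipsoid constructed in the same way from the points other than $X_i$. By \eqref{eq:B}, it is $(t',L\sqrt h)$-round. Lemma~\ref{lem:round} shows that the probability that $E'$ is round and omits such a point is at most $e^{-c_0\log^2d}$. So $E'$ contains the whole sample, and the matrix $M$ of $\cE$ satisfies
\begin{equation}\label{eq:primal}
\log\det M\ge\log\det M'\ge-\log\det B-L\sqrt h.
\end{equation}

\emph{The duality gap.} Let $\bar c:=\iota a^{-1}\sum_ia_iX_i$ and $\bar B:=B-a\bar c\bar c^\top$. Given the radii, $\sum_ia_iX_i$ is a sum of independent centered vectors whose squared norms add up to at most $Ldh$. The bounded differences inequality gives $a|\bar c|^2\le Lh$. Therefore $\log\det\bar B\ge\log\det B-1$, and
\[
\tau\bar B^{-1}=I+\bar\Delta,\qquad \|\bar\Delta\|\le L\sqrt{h/d},\qquad |\Tr\bar\Delta|+\|\bar\Delta\|_F\le L\sqrt h.
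\]
Put $Z:=\bar B^{1/2}M\bar B^{1/2}$. Since $q(X_i)\le1$ for all $i$,
\[
\Tr Z+a(c-\bar c)^\top M(c-\bar c)=\sum_ia_iq(X_i)\le d+L\sqrt h.
\]
By \eqref{eq:primal}, $\Tr(Z-I)\ge\log\det Z\ge-L\sqrt h$. So, with $g:=L\sqrt h$ and $z_j$ the eigenvalues of $Z$,
\begin{equation}\label{eq:gap}
|\Tr(Z-I)|\le g,\qquad \sum_j(z_j-1-\log z_j)+a(c-\bar c)^\top M(c-\bar c)\le g.
\end{equation}
The part of $Z-I$ with eigenvalues in $[-1,1]$ thus has Frobenius norm at most $C\sqrt g$. The remaining part is positive semidefinite with trace at most $Cg$. It follows that $\|Z-I\|_F\le Cg$ and
\[
|\Tr\bar\Delta(Z-I)|\le C\|\bar\Delta\|_F\sqrt g+C\|\bar\Delta\|g\le Lh^{3/4}.
\]
Hence $\tau\Tr M=\Tr(I+\bar\Delta)Z=d+O(Lh^{3/4})$ and $\|\tau M-I\|_F\le L\sqrt h$. These estimates give the required bounds on $t=d/\Tr M$ and on $\|tM-I\|_F$. They also give $\|M\|\le L\sqrt h/d$.

Finally, \eqref{eq:gap} yields $c^\top Mc\le Cg/d+2\|M\||\bar c|^2\le L\sqrt h/d$. Therefore $|Mc|^2\le\|M\|\,c^\top Mc\le Lh/d^2$, and $\cE$ is round.
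\end{proof}

\section{Large samples}\label{sec:large}

In this section $n\ge e^{\sqrt d}$. Define
\[
nQ(t_*)=1,\qquad r:=\frac{t_*}d,\qquad \kappa:=\frac12\Big(1-\frac1r\Big),\qquad \Lambda:=\kappa^2t_*,\qquad z_*:=\frac{\log^2d}{\kappa}.
\]
Thus $t_*-d=2\kappa t_*$. By Lemma~\ref{lem:chi}(ii) and $\mathcal I(r)\asymp(r-1)^2/r$,
\begin{equation}\label{eq:large}
d\,\mathcal I(r)\sim\log n\asymp\Lambda\ge c_0r\sqrt d,\qquad \kappa\ge c_0d^{-1/4},\qquad \log t_*=o(\Lambda),\qquad z_*/t_*=o(\kappa^2).
\end{equation}
The goal of the section is the following estimate.

\begin{proposition}\label{prop:large}
With high probability, $\mu(\cE)=(1+o(1))\kappa d^2$.
\end{proposition}

It follows from Proposition~\ref{prop:confocal} and two lemmas, which we state first. For an ellipsoid $E$, write $t_E:=d/\Tr M$ and $b:=(c^\top Mc)^{1/2}$. We call $E$ \emph{regular} if
\begin{equation}\label{eq:regular}
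d/2\le\mu(E)\le d^2,\qquad |t_E-t_*|\le z_*,\qquad b^2\le2z_*/t_*.
\end{equation}
In that case $t_E=(1+o(\kappa))t_*$ and $b=o(\kappa)$.

\begin{lemma}\label{lem:regular}
With high probability, $\cE$ is regular.
\end{lemma}

\begin{lemma}\label{lem:overshoot}
Let $\eta=\pm r\log^2d/d$. Uniformly over regular ellipsoids,
\[
\Psi:=n\int_{\{q>1\}}\big(1-e^{-\eta(q-1)/2}\big)\dd\gamma=(1+o(1))\frac{\eta\,\mu(E)}{2\kappa t_*}+o(1).
\]
\end{lemma}

\subsection{The self-consistent equation}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Let $\eta=\pm r\log^2d/d$, and consider the sample sizes
\[
N_j:=\lfloor n\exp(\eta/2+jd^{-3})\rfloor,\qquad j\in\mathbb Z,\quad |j|\le d^3.
\]
By \eqref{eq:large}, $|\eta|=o(\log n)$, so $N_j\ge\sqrt n$. Apply Proposition~\ref{prop:confocal} and Markov's inequality for both signs, all $j$ and all $k\le D$. There are polynomially many choices. Hence, with high probability,
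\begin{equation}\label{eq:Rbound}
\log\cR\le\log^{3/2}d
\end{equation}
for $k=K$, all $N=N_j$ and both signs of $\eta$, provided that $I+\eta M\succ0$.

Assume that $\cE$ is regular and write $\mu=\mu(\cE)$. Then $|\eta|\Tr M\sim\log^2d/d$. Thus $I+\eta M\succ0$, and
\begin{equation}\label{eq:logJ}
(d+1+2\iota)\log J=\pm\tfrac12(1+o(1))\log^2d.
\end{equation}
Also, $|\beta|\le2|\eta|b^2\le4\log^4d/(\kappa d^2)=o(1)$. Therefore $\log\lambda=-\eta/2+o(1)$, and we can choose $j$ such that $N=N_j$ satisfies $N\lambda/n=1+O(d^{-3})$.

By \eqref{eq:peta} and Lemma~\ref{lem:overshoot},
\[
Np_\eta=\frac{N\lambda}n(\mu-\Psi)=\mu-\Psi+o(1).
\]
The quantities $K$, $np$ and $Np_\eta$ are $O(d^2)$, while $n$ and $N$ grow faster than any power of $d$. Hence
\[
\log\cR=K\log\frac{N\lambda}n-(d+1+2\iota)\log J+\mu-Np_\eta+o(1)=\Psi-(d+1+2\iota)\log J+o(1).
\]
We insert Lemma~\ref{lem:overshoot} and \eqref{eq:logJ} into \eqref{eq:Rbound}. This gives, for both signs,
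\[
\pm\Big((1+o(1))\frac{\mu}{\kappa d^2}-1\Big)\le o(1),
\]
which is the claim.
\end{proof}

\subsection{A priori estimates}

For an ellipsoid $E$, put $P(z):=\gamma\{x^\top Mx>z\}$. We use two bounds:
\begin{equation}\label{eq:Pbounds}
P(z)\ge c_0Q(zt_E),\qquad nP(1-b^2)\le2\mu(E).
\end{equation}
The first holds because $\theta^\top M\theta\ge1/t_E$ with probability at least $c_0$, by Lemma~\ref{lem:sphere}. For the second, note that $q(x)+q(-x)=2(x^\top Mx+b^2)$. If $x^\top Mx>1-b^2$, then $x$ or $-x$ lies outside $E$.

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
The bounds on $\mu(\cE)$ follow from Lemma~\ref{lem:basic} and Proposition~\ref{prop:Kmu}. By Lemma~\ref{lem:chi}(ii), $H\ge\kappa/2$ on $[t_*-z_*,t_*+z_*]$. Therefore
\[
nQ(t_*+z_*)\le e^{-\frac12\log^2d},\qquad nQ(t_*-z_*)\ge e^{\frac12\log^2d}.
\]
By the first bound, with high probability the sample lies in the centered ball of squared radius $t_*+z_*$. Minimality of $\cE$ and the inequality of arithmetic and geometric means give
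\[
t_\cE\le\det(M)^{-1/d}\le t_*+z_*.
\]
By \eqref{eq:Pbounds}, $nQ((1-b^2)t_\cE)\le Cd^2$. The second bound then gives $(1-b^2)t_\cE\ge t_*-z_*$. These two inequalities imply \eqref{eq:regular}.
\end{proof}

\subsection{Directions that carry the missed mass}

Let $E$ be regular. Since $b<1$, the origin is an interior point of $E$. Let $R(\theta)$ be the squared distance from the origin to $\partial E$ in direction $\theta$. Then
\begin{equation}\label{eq:radial}
\mu(E)=n\int Q(R(\theta))\dd\theta,\qquad (1-b)^2\le R(\theta)\,\theta^\top M\theta\le(1+b)^2.
\end{equation}
The next lemma shows that short axes do not matter.

\begin{lemma}\label{lem:directions}
Fix $\eps\in(0,1/10)$, and let $\Theta:=\{\theta:|R(\theta)/t_*-1|>5\eps\kappa\}$. For large $d$ and every regular $E$,
\[
n\int_\Theta Q(R(\theta))\dd\theta\le e^{-\eps^2\Lambda}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:overshoot}]
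Let $x_0=\sqrt{R(\theta)}\,\theta\in\partial E$ and $x=\sqrt s\,\theta=(1+v)x_0$ with $v>0$. We have $x_0^\top M(x_0-c)=1+O(b)$ and $x_0^\top Mx_0=1+O(b)$. Hence
\[
q(x)-1=2v\,x_0^\top M(x_0-c)+v^2x_0^\top Mx_0=(1+O(b))\frac{s-R(\theta)}{R(\theta)}.
\]
Fix $\eps$, and condition on $\theta$ and on the event $s>R(\theta)$.

If $\theta\notin\Theta$, then $R(\theta)-d=2\kappa t_*(1+O(\eps))$. By Lemma~\ref{lem:chi}, $q-1$ has conditional mean $(1+O(\eps))/(\kappa t_*)$ and an exponential tail on this scale. Since $|\eta|/(\kappa t_*)=o(1)$, the conditional mean of $1-e^{-\eta(q-1)/2}$ is $(1+O(\eps))\eta/(2\kappa t_*)$. By Lemma~\ref{lem:directions}, these directions carry all but $o(1)$ of $\mu(E)$.

If $\theta\in\Theta$, we use $R(\theta)\ge(1-b)^2/\Tr M\ge r/2$. It gives $|\eta|(q-1)\le C(s-R(\theta))\log^2d/d$. The excess $s-R(\theta)$ is stochastically smaller than $\chi_d^2$, so the conditional mean of $e^{|\eta|(q-1)}$ is at most $e^{C\log^2d}$. These directions contribute at most $e^{C\log^2d-\eps^2\Lambda}=o(1)$ to $|\Psi|$. Since $\eps$ is arbitrary, the lemma follows.
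\end{proof}

It remains to prove Lemma~\ref{lem:directions}.

\begin{proof}[Proof of Lemma~\ref{lem:directions}]
The directions with $R(\theta)>(1+5\eps\kappa)t_*$ contribute at most $nQ((1+5\eps\kappa)t_*)\le e^{-4\eps\Lambda}$, by Lemma~\ref{lem:chi}(ii). To treat the others, we first bound $P$ slightly to the right of $1$.

\emph{Approximate log-concavity of $P$.} Let $m_1\ge\dots\ge m_d$ be the eigenvalues of $M$, and let $g_0,\dots,g_d$ be independent standard normal variables. Define
\[
\widetilde P(z):=\PP\Big(m_1(g_0^2+g_1^2)+\sum_{j\ge2}m_jg_j^2>z\Big).
\]
The variable $m_1(g_0^2+g_1^2)$ is exponential. So the density $-\widetilde P'(z)$ is a constant multiple of
\[
e^{-z/(2m_1)}\int_{\R^{d-1}}\mathbf 1\Big\{\sum_{j\ge2}m_jy_j^2\le z\Big\}\exp\Big(-\frac12\sum_{j\ge2}\Big(1-\frac{m_j}{m_1}\Big)y_j^2\Big)\dd y.
\]
The integrand is jointly log-concave in $(y,z)$. By Pr\'ekopa's theorem \cite{Prekopa}, marginals of log-concave functions are log-concave. Hence the density and the tail $\widetilde P$ are log-concave.

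For $y\ge0$ we have $e^{-y/2}\le C\sqrt{1+y}\,\PP(g_1^2>y)$. Condition on $g_2,\dots,g_d$ and use $1/m_1\le t_E$ and \eqref{eq:large}. This gives
\begin{equation}\label{eq:Ptilde}
P(z)\le\widetilde P(z)\le C\sqrt{1+zt_E}\,P(z)\le e^{o(\Lambda)}P(z),\qquad 0\le z\le2.
\end{equation}

\emph{Decay of $P$.} Put $z_0:=1-b^2$ and $z_\pm:=z_0\pm\eps\kappa$. By \eqref{eq:Pbounds}, $nP(z_0)\le2d^2=e^{o(\Lambda)}$. We have $z_-t_E=(1-\eps\kappa+o(\kappa))t_*$. On $[z_-t_E,t_*]$, Lemma~\ref{lem:chi}(ii) gives $tH(t)\ge(1-\eps/2-o(1))\kappa t_*$. By \eqref{eq:Pbounds} again,
\[
nP(z_-)\ge c_0\exp\Big(\int_{z_-t_E}^{t_*}tH(t)\frac{\mathrm dt}t\Big)\ge\exp\big(\eps(1-\eps/2)\Lambda-o(\Lambda)\big).
\]
Log-concavity gives $\widetilde P(z_+)\le\widetilde P(z_0)^2/\widetilde P(z_-)$. Together with \eqref{eq:Ptilde}, this yields
\begin{equation}\label{eq:Pplus}
nP(z_+)\le\exp\big(-\eps(1-\eps/2)\Lambda+o(\Lambda)\big).
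\end{equation}

\emph{Short directions.} Suppose that $R(\theta)<(1-5\eps\kappa)t_*$. By \eqref{eq:radial},
\[
\frac{z_+}{\theta^\top M\theta}\le R':=\frac{z_+R(\theta)}{(1-b)^2}=(1+\eps\kappa+o(\kappa))R(\theta)\le(1-4\eps\kappa+o(\kappa))t_*.
\]
The function $tH(t)$ is increasing, so $tH(t)\le(1-2\eps+o(1))\kappa t_*$ for $t\le R'$. Integrating from $R(\theta)$ to $R'$ gives
\[
Q(R(\theta))\le\exp\big(\eps(1-2\eps)\Lambda+o(\Lambda)\big)\,Q\Big(\frac{z_+}{\theta^\top M\theta}\Big).
\]
The integral of the last factor over the sphere is $P(z_+)$. By \eqref{eq:Pplus}, the short directions contribute at most $\exp(-\frac32\eps^2\Lambda+o(\Lambda))$. This proves the lemma.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

By passing to subsequences, we may assume that $n$ stays in one of the three ranges treated above.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:Kmu}, it suffices to prove the estimate for one of $K$ and $\mu(\cE)$. The statement on $\EE K$ then follows from $K\le D$. For $n\le d^{3/2}/\log d$, apply Proposition~\ref{prop:small}.

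Let $d^{3/2}/\log d\le n\le e^{\sqrt d}$. By Corollary~\ref{cor:moderate}, we have to show that $k_*\sim K_*$. For fixed $x$, the central limit theorem and uniform integrability give
\[
\sqrt d\ \EE\Big(1-\frac{d+x\sqrt{2d}}{s_1}\Big)_+\longrightarrow\sqrt2\,\EE(\xi-x)_+.
\]
By \eqref{eq:tau} and monotonicity, $(\tau-d)/\sqrt{2d}$ tends to $-\infty$, $a$ and $+\infty$ in cases (i), (ii) and (iii), respectively. This settles (i) and (ii).

In case (iii), put $y:=(\tau-d)/\sqrt d$, so that $1\ll y\ll\sqrt d$. Lemma~\ref{lem:chi}(ii) gives $h\sim2\sqrt d/y$, and then $k_*\sim d^{3/2}y/2$ by \eqref{eq:scales}. The same lemma gives $k_*\asymp ny^{-1}e^{-d\mathcal I(\tau/d)}$. Hence
\[
d\,\mathcal I(\rho)=\log\frac n{d^{3/2}}=d\,\mathcal I(\tau/d)+2\log y+O(1)\sim\frac{y^2}4.
\]
Therefore $\rho-1\sim y/\sqrt d$ and $K_*\sim d^{3/2}y/2\sim k_*$.

Finally, let $n\ge e^{\sqrt d}$. By \eqref{eq:large}, $\mathcal I(r)\sim\mathcal I(\rho)$. The function $\mathcal I$ is convex and increasing on $[1,\infty)$ with $\mathcal I(1)=0$, so $r-1\sim\rho-1$. Thus $\kappa d^2\sim K_*$, and Proposition~\ref{prop:large} completes the proof.
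\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Proposition~\ref{prop:small} covers $n\le d^{3/2}/\log d$. If $n/d^{3/2}$ is bounded below, Theorem~\ref{thm:main} gives $K<n$ with high probability.

It remains to consider $d^{3/2}/\log d\le n=o(d^{3/2})$. Here $(\tau-d)/\sqrt d\to-\infty$, so \eqref{eq:tau} gives $d-\tau\sim d^2/n$. By \eqref{eq:scales}, $Lh^{3/4}=o(\sqrt d)$. The standard moderate deviation estimate
\[
\log\PP(s_1\le d-x\sqrt d)\sim-x^2/4,\qquad 1\ll x\ll\sqrt d,
\]
and $\log n\sim\frac32\log d$ show that $(d-\min_is_i)/\sqrt{6d\log d}\to1$ in probability. Since $d^2/n_d=\sqrt{6d\log d}$, the second statement of Corollary~\ref{cor:moderate} proves both assertions.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BV} I. B\'ar\'any and V. Vu. Central limit theorems for Gaussian polytopes. \emph{Ann. Probab.} 35 (2007).
\bibitem{BLR} K. J. B\"or\"oczky, G. Lugosi and M. Reitzner. Facets of high-dimensional Gaussian polytopes. arXiv:1808.01431.
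\bibitem{BH} N. Bowman and M. T. Heath. Computing minimum-volume enclosing ellipsoids. \emph{Math. Program. Comput.} 15 (2023).
\bibitem{CC} G. Calafiore and M. C. Campi. Uncertain convex programs: randomized solutions and confidence levels. \emph{Math. Program.} 102 (2005).
\bibitem{CG} M. C. Campi and S. Garatti. Compression, generalization and learning. \emph{J. Mach. Learn. Res.} 24 (2023).
\bibitem{CPS} R. Couillet, F. Pascal and J. W. Silverstein. The random matrix regime of Maronna's M-estimator with elliptically distributed samples. \emph{J. Multivariate Anal.} 139 (2015).
\bibitem{CPTX} S. de la Cerda, A. Potechin, M. Tulsiani and J. Xu. Sharp phase transition for ellipsoid fitting. arXiv:2608.12415.
\bibitem{Efron} B. Efron. The convex hull of a random set of points. \emph{Biometrika} 52 (1965).
\bibitem{GW} B. G\"artner and E. Welzl. A simple sampling lemma: analysis and applications in geometric optimization. \emph{Discrete Comput. Geom.} 25 (2001).
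\bibitem{Gruber} P. M. Gruber. Minimal ellipsoids and their duals. \emph{Rend. Circ. Mat. Palermo} 37 (1988).
\bibitem{HK} N. Henze and M. Klatt. Extreme-value asymptotics for smallest enclosing balls of spherically symmetric samples. arXiv:2611.09726.
\bibitem{Ivory} J. Ivory. On the attractions of homogeneous ellipsoids. \emph{Philos. Trans. Roy. Soc. London} 99 (1809).
\bibitem{John} F. John. Extremum problems with inequalities as subsidiary conditions. In \emph{Studies and Essays Presented to R. Courant}, Interscience, 1948.
\bibitem{KW} J. Kiefer and J. Wolfowitz. The equivalence of two extremum problems. \emph{Canad. J. Math.} 12 (1960).
\bibitem{KS} F. Koehler and Y. Sohn. Universality and sharp thresholds for ellipsoid fitting. arXiv:2608.27372.
\bibitem{KY} P. Kumar and E. A. Y{\i}ld{\i}r{\i}m. Minimum-volume enclosing ellipsoids and core sets. \emph{J. Optim. Theory Appl.} 126 (2005).
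\bibitem{LM} G. Last and I. Molchanov. Poisson hulls. arXiv:2212.02150.
\bibitem{LYJGH} X. Li, J. Yu, J. Jiang, J. Gao and A. Han. Beyond averaging in John ellipsoid approximation: high-accuracy algorithms in the leverage-score model. arXiv:2606.20082.
\bibitem{MW} T. Misiakiewicz and G. G. Wen. The sharp SAT/UNSAT phase transition in random ellipsoid fitting. arXiv:2608.10184.
\bibitem{Prekopa} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34 (1973).
\bibitem{Rudelson} M. Rudelson. Contact points of convex bodies. \emph{Israel J. Math.} 101 (1997).
\bibitem{SW} R. Schneider and W. Weil. \emph{Stochastic and Integral Geometry}. Springer, 2008.
\bibitem{SF} P. Sun and R. M. Freund. Computation of minimum-volume covering ellipsoids. \emph{Oper. Res.} 52 (2004).
\bibitem{Todd} M. J. Todd. \emph{Minimum-Volume Ellipsoids: Theory and Algorithms}. SIAM, 2016.
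\bibitem{Tropp} J. A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12 (2012).
\end{thebibliography}

\appendix

\section{Radial and spherical tail estimates}\label{app:tails}

We record the standard facts on the $\chi^2_d$ law and the uniform measure on the sphere that were used above. We assume $d\ge2$.

\begin{lemma}\label{lem:chi}
Let $s$ be a $\chi_d^2$ variable.
\begin{enumerate}[label=(\roman*)]
\item The function $H$ is nondecreasing and $h$ is nonincreasing. Given $s>t$, the excess $s-t$ is stochastically smaller than $s$. For $t,z\ge0$,
\[
\Big(1-\frac z{h(t)}\Big)Q(t)\le Q(t+z)\le2e^{-z/(3h(t))}Q(t),\qquad Q(t-z)\le e^{z/h(t)}Q(t).
\]
\item If $y:=(t-d)/\sqrt d\to\infty$, then
\[
tH(t)\sim\frac{t-d}2,\qquad h(t)\sim\frac{2t}{t-d},\qquad Q(t)\asymp\frac1y\,e^{-d\mathcal I(t/d)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The density $f$ of $s$ is log-concave, and hence so is $Q$. This gives the first two sentences of (i). It also shows that $G(z):=Q(t+z)/Q(t)$ satisfies $G(z+z')\le G(z)G(z')$. Therefore
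\[
h(t)=\int_0^\infty G\le z\sum_{j\ge0}G(z)^j=\frac z{1-G(z)},
\]
which is the lower bound on $Q(t+z)$. Letting $z\to0$ gives $H(t)\le1/h(t)$, and the bound on $Q(t-z)$ follows by monotonicity of $H$. The upper bound on $Q(t+z)$ follows from submultiplicativity and Markov's inequality $G(2h(t))\le1/2$.

For (ii), put $\kappa_t:=(t-d+2)/(2t)$. For $z\ge0$,
\[
e^{-\kappa_tz-dz^2/(4t^2)}\le\frac{f(t+z)}{f(t)}=\Big(1+\frac zt\Big)^{d/2-1}e^{-z/2}\le e^{-\kappa_tz}.
\]
Since $d/(\kappa_tt)^2=O(y^{-2})$, integrating against $1$ and $z$ gives $H(t)\sim\kappa_t$ and $h(t)\sim1/\kappa_t$. Stirling's formula gives $f(t)\asymp(\sqrt d/t)e^{-d\mathcal I(t/d)}$, and $Q=f/H$.
\end{proof}

\begin{lemma}\label{lem:sphere}
Let $\theta$ be uniform on the unit sphere, let $B$ be symmetric with $\Tr B=0$, and let $v\in\R^d$. For $z\ge0$,
\[
\PP\big(|\theta^\top B\theta|>z\|B\|_F/d\big)+\PP\big(|\theta^\top v|>z|v|/\sqrt d\big)\le Ce^{-c_0z},\qquad \PP(\theta^\top B\theta\ge0)\ge c_0.
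\]
\end{lemma}

\begin{proof}
Let $g=|g|\theta$ be a standard Gaussian vector and $Y:=g^\top Bg$. Then $\EE Y=0$ and $\EE Y^2=2\|B\|_F^2$. By hypercontractivity, $(\EE|Y|^j)^{1/j}\le Cj\|B\|_F$ for $j\ge2$. Since $|g|$ is independent of $\theta$ and $\EE|g|^{2j}\ge d^j$, the $j$th moment norm of $d\,\theta^\top B\theta$ satisfies the same bound. This gives the first tail estimate, and the second is proved in the same way.

For the last claim, assume $B\ne0$. H\"older's inequality and the fourth moment bound give $\EE Y_+=\frac12\EE|Y|\ge c_0(\EE Y^2)^{1/2}$. The Cauchy--Schwarz inequality then gives $\PP(Y>0)\ge c_0^2$.
\end{proof}

\end{document}
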